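# Counting interferers: an elementary proof of the Liu–Yu rate theorem for massive connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yu found the large-system SINR of the MRC and MMSE receivers in a massive MIMO uplink with imperfect channel estimates. We prove their theorem without any limit theorem or estimate for large matrices. A $2\times2$ computation shows that, for the outage probability of the MMSE receiver, each interferer acts as a biased coin: it either does nothing or removes one antenna. For both receivers, the outage probability is then exactly the probability that a sum of independent integer variables reaches the number of antennas. The theorem is the law of large numbers for this sum.

## 1. The theorem

Call a random vector *standard* if its entries are independent $\mathcal{CN}(0,1)$ variables. The squared moduli of its entries are then independent unit exponentials, and its law is unitarily invariant.

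A base station with $M$ antennas serves $K$ users with gains $\beta_1,\dots,\beta_K>0$. The gains are deterministic and may depend on $M$. Random gains are handled by conditioning on them. Fix the noise power $\sigma^2>0$, the data power $\rho>0$, and the estimation noise level $\tau^2>0$ (written $\tau_\infty^2$ in [1]). Put

$$
v(\beta)=\frac{\beta^2}{\beta+\tau^2},\qquad d(\beta)=\frac{\beta\tau^2}{\beta+\tau^2},\qquad\text{so that}\quad v(\beta)+d(\beta)=\beta .
$$

Write $v_n=v(\beta_n)$. The estimated channels are $\hat h_n=\sqrt{v_n}\,g_n$, where $g_1,\dots,g_K\in\mathbb C^M$ are independent and standard. The estimation error of user $n$ has covariance $d(\beta_n)I$ and is treated as noise. Set

$$
\nu=\frac{\sigma^2}{\rho}+\sum_{n=1}^K d(\beta_n),\qquad A_k=\nu I+\sum_{n\ne k}v_n g_ng_n^* .
$$

With a beamformer $w$, the SINR and rate of user $k$ are [1, (16)–(17)]

$$
\gamma_k=\frac{|w^*\hat h_k|^2}{w^*A_kw},\qquad R_k=\frac{T-L}{T}\log_2(1+\gamma_k),
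$$

where $T$ is the coherence time and $L$ is the pilot length. Up to scalar factors, the two beamformers are [1, (18)–(19)]

$$
w^{\rm MRC}=\hat h_k,\qquad w^{\rm MMSE}=(A_k+\hat h_k\hat h_k^*)^{-1}\hat h_k .
$$

**Theorem** (Liu and Yu [1, Theorem 2]). *Let $M\to\infty$ with $K/M\to\mu\in(0,\infty)$. Suppose that the empirical distribution of the gains converges weakly to the law of a random variable $\beta\ge0$ with $\mathbb P(\beta>0)>0$.*

**(a)** *If also $\frac1K\sum_n\beta_n\to\mathbb E\beta<\infty$, then*

$$
\frac{\gamma_k^{\rm MRC}}{v_k}\longrightarrow\frac1{\mu\,\mathbb E\beta}.
$$

**(b)** *The equation*

$$
\frac1\Gamma=\mu\,\mathbb E\!\left[\frac{\beta^2}{\beta+\tau^2+\beta^2\Gamma}\right]+\mu\,\mathbb E\!\left[\frac{\beta\tau^2}{\beta+\tau^2}\right] \tag{1}
$$

*has exactly one solution $\Gamma\in(0,\infty)$, and*

$$
\frac{\gamma_k^{\rm MMSE}}{v_k}\longrightarrow\Gamma .
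$$

*Both limits hold in probability for any choice of $k=k(M)$. The limit in (b) holds almost surely, uniformly in $k$. So does the limit in (a) if $\max_n\beta_n=o(M/\log M)$, and in particular if the gains are bounded.*

Since $v_k=\beta_k^2/(\beta_k+\tau^2)$, these are formulas (20)–(22) of [1]. The rate formulas follow by continuity.

The statement in [1] leaves the mode of convergence and the conditions on the gains implicit. Convergence of their empirical distribution is the standing assumption of Part I [2]. The result [3, Theorem 1] used in the original proof assumes bounded gains. In that case the extra conditions in (a) hold automatically, and both limits above are almost sure.

## 2. Known proofs and what is new

**Random matrix proofs.** Limits of this kind are due to Tse and Hanly [4], who deduced the MMSE limit from the Silverstein–Bai theorem on limiting spectra [5]. Evans and Tse [6] and Hoydis, ten Brink and Debbah [7] included channel estimation errors. Bai and Silverstein [8] proved a general almost sure version. Li, Tulino and Verdú [9] proved the Tse–Hanly formula by moments and non-crossing partitions.

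Liu and Yu quote [4, Appendix B] for (a). For (b) they quote a trace lemma, a rank-one perturbation lemma and a deterministic equivalent theorem from [3].

The simplest self-contained method I know in the literature is the leave-one-out resolvent argument. Yaskov [10] gives a particularly short version for equal gains. It starts from the Sherman–Morrison formula and a trace identity, and then needs:

1. a uniform bound on the norm of the resolvent;
2. concentration of quadratic forms around traces;
3. a rank-one perturbation bound for traces;
4. concentration of the trace, or joint control of $K$ dependent error terms;
5. a passage from an approximate fixed-point equation to the exact one.

**The exact distribution.** Gao, Smith and Clark [11, 12] found the law of the MMSE SINR at finite $M$. With $f(t)=e^{\nu t}\prod_{n\ne k}(1+v_nt)=\sum_j f_jt^j$, it is

$$
\mathbb P\big(\gamma_k^{\rm MMSE}/v_k\ge t\big)=\frac1{f(t)}\sum_{j<M}f_jt^j . \tag{2}
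$$

Their derivation evaluates a hypergeometric function of matrix arguments from Khatri's distribution theory [13]; see the account in [14, §III-A]. Ben Sik Ali, Cardinal and Gagnon [14] averaged (2) over a Poisson field of interferers. For such fields, Zhu and Govindasamy [15] obtained a large-antenna limit from the law of large numbers. Our last step uses the same idea. On this route, the difficulty lies in proving (2).

**What is new.** The new ingredient is Lemma 1 below, which replaces an interferer by a coin toss, together with its $2\times2$ proof. It reduces (2) to Pascal's rule. To my knowledge, this derivation and the resulting proof of the theorem have not appeared before. Formula (2) itself and the gamma–Poisson calculation used for MRC are known.

The proof needs none of the steps 1–5, and no matrix densities or special functions. Every step involving a matrix is an identity. The only probabilistic estimate is a tail bound for a sum of independent scalars, and it serves both receivers. No result from the references is used.

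## 3. An interferer is a coin toss

**Lemma 1.** *Let $A$ be a fixed positive definite $M\times M$ matrix, and let $g,h\in\mathbb C^M$ be independent and standard. For $a\ge0$ put*

$$
X_a=g^*(A+a\,hh^*)^{-1}g,\qquad X_\infty=\max_{0\ne w\perp h}\frac{|w^*g|^2}{w^*Aw},
$$

*with $X_\infty=0$ if $M=1$. Then, with $p=a/(1+a)$,*

$$
\mathbb P(X_a<1)=(1-p)\,\mathbb P(X_0<1)+p\,\mathbb P(X_\infty<1).
$$

*Proof.* Let $W=\begin{pmatrix}x&z\\ \bar z&y\end{pmatrix}$ be the Gram matrix of $A^{-1/2}g$ and $A^{-1/2}h$, with eigenvalues $\lambda_1\ge\lambda_2\ge0$. The Sherman–Morrison formula gives

$$
X_a=x-\frac{a|z|^2}{1+ay}=\frac{x+a\lambda_1\lambda_2}{1+ay}.
$$

Substituting $y=\lambda_1+\lambda_2-x$, we get

$$
X_a<1\iff x<\theta(p):=1-p(1-\lambda_1)(1-\lambda_2).
$$

*Given $\lambda_1,\lambda_2$, the entry $x$ is uniform on $[\lambda_2,\lambda_1]$.* This is Archimedes' hat-box theorem, and here is its proof. The law of the matrix $(g\ h)$ is invariant under right multiplication by any $2\times2$ unitary $U$, and this operation turns $W$ into $U^*WU$. So, without changing the joint law of $(\lambda_1,\lambda_2,x)$, we may replace $x$ by $u^*Wu/\|u\|^2$, where $u\in\mathbb C^2$ is standard and independent of $W$. In an eigenbasis of $W$, this equals $(\lambda_1\xi_1+\lambda_2\xi_2)/(\xi_1+\xi_2)$ with independent unit exponentials $\xi_1,\xi_2$. The ratio $\xi_1/(\xi_1+\xi_2)$ is uniform on $[0,1]$.

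*The threshold $\theta(p)$ never crosses an endpoint of this interval.* Indeed,

$$
\theta(p)-\lambda_1=(1-\lambda_1)(1-p+p\lambda_2)
$$

has the same sign for all $p\in[0,1)$, and likewise with the indices exchanged.

So the conditional probability that $x<\theta(p)$ is identically $0$, identically $1$, or identically $(\theta(p)-\lambda_2)/(\lambda_1-\lambda_2)$. In each case it is affine in $p$. Hence $\mathbb P(X_a<1)$ is affine in $p\in[0,1)$.

It remains to find its limit as $p\to1$. As $a\to\infty$, $X_a$ decreases to $x-|z|^2/y$. This is the squared length of the component of $A^{-1/2}g$ orthogonal to $A^{-1/2}h$. The substitution $w=A^{-1/2}w'$ shows that it equals $X_\infty$. Therefore $\mathbb P(X_a<1)\to\mathbb P(X_\infty<1)$. ∎

## 4. Outage is a count

**Lemma 2.** *Let $g,g_1,\dots,g_m\in\mathbb C^M$ be independent and standard, and let*

$$
B=cI+\sum_{n=1}^m a_ng_ng_n^*,\qquad c>0,\quad a_n\ge0.
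$$

*Let $\Pi,G_1,\dots,G_m$ be independent, with $\Pi$ Poisson of mean $c$ and $G_n$ geometric on $\{0,1,\dots\}$ of mean $a_n$. Then*

$$
\mathbb P\!\left(\frac{\|g\|^4}{g^*Bg}<1\right)=\mathbb P\Big(\Pi+\sum_n G_n\ge M\Big), \tag{3}
$$

$$
\mathbb P\big(g^*B^{-1}g<1\big)=\mathbb P\Big(\Pi+\sum_n\min(G_n,1)\ge M\Big). \tag{4}
$$

Here $\min(G_n,1)$ is a Bernoulli variable with mean $p_n=a_n/(1+a_n)$. Identity (4) is (2) in probabilistic form.

*Proof.* The variable $\|g\|^2$ is a sum of $M$ independent unit exponentials. It is thus the $M$th arrival time of a unit-rate Poisson process, so

$$
\mathbb P(\|g\|^2<r)=\mathbb P(\mathrm{Poisson}(r)\ge M). \tag{5}
$$

*Proof of (3).* Given $g$, the variables $\xi_n=|g^*g_n|^2/\|g\|^2$ are independent unit exponentials, so they are independent of $g$. The event on the left of (3) is $\|g\|^2<c+\sum_na_n\xi_n$. Apply (5) given the $\xi_n$, and split the Poisson variable into independent parts with means $c,a_1\xi_1,\dots,a_m\xi_m$. A Poisson variable with random mean $a\xi$ is geometric with mean $a$, because

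$$
\int_0^\infty e^{-ar}\frac{(ar)^j}{j!}\,e^{-r}\,dr=\frac{a^j}{(1+a)^{j+1}} .
$$

*Proof of (4).* Call the left side $F_m(M)$, and set $F_m(0)=1$. For $m=0$, (4) is (5). For $m\ge1$, condition on $g_1,\dots,g_{m-1}$, apply Lemma 1 with

$$
A=cI+\sum_{n<m}a_ng_ng_n^*,\qquad h=g_m,\qquad a=a_m,
$$

and average. By definition, $\mathbb P(X_0<1)=F_{m-1}(M)$.

By Cauchy–Schwarz, $X_0=\max_{w\ne0}|w^*g|^2/(w^*Aw)$. So $X_\infty$ is the same quantity as $X_0$, formed from the projections of $g,g_1,\dots,g_{m-1}$ onto $g_m^\perp$. Given $g_m$, these projections are independent standard vectors in dimension $M-1$. Hence $\mathbb P(X_\infty<1)=F_{m-1}(M-1)$, and we obtain Pascal's rule

$$
F_m(M)=(1-p_m)\,F_{m-1}(M)+p_m\,F_{m-1}(M-1).
$$

The right side of (4) obeys the same rule, by conditioning on $\min(G_m,1)$. It also equals $1$ at $M=0$. Induction on $m$ finishes the proof. ∎

## 5. Proof of the theorem

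The vector $(A_k+\hat h_k\hat h_k^*)A_k^{-1}\hat h_k$ is a positive multiple of $\hat h_k$, so $w^{\rm MMSE}$ is proportional to $A_k^{-1}g_k$. The normalized SINR $S_k=\gamma_k/v_k$ is therefore

$$
S_k=\frac{\|g_k\|^4}{g_k^*A_kg_k}\quad\text{(MRC)},\qquad S_k=g_k^*A_k^{-1}g_k\quad\text{(MMSE)}.
$$

Fix $t>0$ and apply Lemma 2 to $B=tA_k$, so that $c=t\nu$ and $a_n=tv_n$ for $n\neq k$. This gives

$$
\mathbb P(S_k<t)=\mathbb P(N\ge M), \tag{6}
$$

where $N$ is the sum in (3) for MRC and the sum in (4) for MMSE.

**The mean and variance of $N$.** Uniformly in $k$,

$$
\frac{\mathbb EN}{M}\longrightarrow\Phi(t):=
\begin{cases}
\mu t\,\mathbb E\beta&\text{(MRC)},\\[4pt]
\mu\,\mathbb E\!\left[t\,d(\beta)+\dfrac{t\,v(\beta)}{1+t\,v(\beta)}\right]&\text{(MMSE)}.
\end{cases} \tag{7}
$$

For MMSE, the expression in brackets is a bounded continuous function of $\beta$, and the omitted term $n=k$ is at most $1$. For MRC, use $v(\beta)+d(\beta)=\beta$. The omitted term is at most $t\max_n\beta_n$. This is $o(M)$, because for every $r>0$

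$$
\frac{\max_n\beta_n}{K}\le\frac rK+\frac1K\sum_n\big(\beta_n-\min(\beta_n,r)\big)\longrightarrow\mathbb E\beta-\mathbb E\min(\beta,r),
$$

and the right side tends to $0$ as $r\to\infty$.

Put $b=t\max_n\beta_n$ for MRC and $b=0$ for MMSE. Since $\operatorname{Var}G_n=a_n(1+a_n)$, in both cases

$$
\operatorname{Var}N\le(1+b)\,\mathbb EN=o(M^2).
$$

**Convergence in probability.** The function $\Phi$ is continuous and increases strictly from $0$ to $\infty$. For MMSE, it is unbounded because $\mathbb E\,d(\beta)>0$. So $\Phi(t_*)=1$ for exactly one $t_*>0$.

For MRC, $t_*=1/(\mu\mathbb E\beta)$. For MMSE, dividing $\Phi(\Gamma)=1$ by $\Gamma$ gives exactly (1). Hence (1) has a unique positive solution, and it is $t_*$.

By Chebyshev's inequality, $N/M\to\Phi(t)$ in probability. By (6), $\mathbb P(S_k<t)$ tends to $0$ for $t<t_*$ and to $1$ for $t>t_*$. Thus $S_k\to t_*$ in probability.

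**Almost sure convergence.** We only replace Chebyshev's inequality by the usual Chernoff bound, which we write out. Let $\bar N=\mathbb EN$ and $D=(1+b)(M+\bar N)$. For $|s|\le\frac1{2(1+b)}$,

$$
\mathbb E(1+s)^N=e^{cs}\prod_{n\neq k}(1-a_ns)^{-1}\ \ \text{(MRC)},\qquad
\mathbb E(1+s)^N=e^{cs}\prod_{n\neq k}(1+p_ns)\ \ \text{(MMSE)}.
$$

Use $1+u\le e^u$, and $(1-u)^{-1}\le e^{u+u^2}$ for $|u|\le\frac12$. In both cases these give

$$
\mathbb E(1+s)^{N-M}\le\exp\big(s(\bar N-M)+s^2D\big).
$$

Take $s=(M-\bar N)/(2D)$, which lies in the allowed range. By Markov's inequality and (6), the number

$$
\exp\!\left(-\frac{(M-\bar N)^2}{4(1+b)(M+\bar N)}\right) \tag{8}
$$

bounds $\mathbb P(S_k<t)$ if $\bar N<M$, and bounds $\mathbb P(S_k\ge t)$ if $\bar N>M$.

Fix $0<\varepsilon<t_*$ and take $t=t_*\pm\varepsilon$. By (7) and (8), for each of these two values there is a $\delta>0$ such that the probability that $S_k$ lies beyond $t$ is at most $e^{-\delta M/(1+b)}$, for all large $M$ and all $k$. If $b=o(M/\log M)$, these bounds are summable over all pairs $(M,k)$ with $k\le K$. This condition always holds for MMSE, and for MRC it is the stated hypothesis. The Borel–Cantelli lemma now gives $\max_k|S_k-t_*|\to0$ almost surely, however the systems for different $M$ are coupled. ∎

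## 6. Remarks

**Perfect channel estimates.** Liu and Yu also discuss $\tau=0$, where $v(\beta)=\beta$ and $d(\beta)=0$. The resolvent bound $\|(A_k/M)^{-1}\|\le M/\nu$ then blows up. Our proof used $\tau>0$ only to ensure that the MMSE function $\Phi$ reaches $1$. For $\tau=0$ this happens exactly when $\mu\,\mathbb P(\beta>0)>1$, and the proof then applies unchanged. Otherwise $\Phi(t)<1$ for all $t$, and the same argument shows that $\gamma_k^{\rm MMSE}/v_k\to\infty$.

**The hypothesis in (a).** Convergence of the mean gain cannot be dropped. A single user with gain $M^2$ leaves the limit law unchanged but sends every other normalized MRC SINR to $0$ in probability. If $\mathbb E\beta=\infty$, the formula in (a) remains true with limit $0$. To see this, note that $S_k$ can only increase when every $\beta_n$ is replaced by $\min(\beta_n,r)$, apply (a), and let $r\to\infty$.

**Scope.** The proof uses the assumption in [1] that the channel estimates are complex Gaussian with scalar covariances. It does not replace the resolvent method for non-Gaussian or correlated channels, which lie outside this theorem.
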